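\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\wP}{\widetilde{P}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Gr}{Gr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Regularity and the singular locus]{Castelnuovo--Mumford Regularity and the Singular Locus of a Local Complete Intersection}
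\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D02, 14Q20; Secondary 14F17, 14J17}
\keywords{Castelnuovo--Mumford regularity, log canonical threshold, saturation degree}

\begin{abstract}
We bound the regularity of a homogeneous ideal defining a local complete intersection of codimension $r$ in $\PP^n$ whose log canonical threshold exceeds $r-1$. For log canonical singularities and generators of degree at most $d$, the bound is $(\max\{n,\delta r\}+1)(d-1)$, where $\delta$ is the dimension of the singular locus. Both terms of the maximum are asymptotically optimal. Thus Macaulay's bound holds for $\delta\le1$ and fails for every $\delta\ge2$, even for terminal singularities. For large $d$, the largest regularity in the log canonical case has order $n^2d$.
\end{abstract}
\maketitle

\section{Introduction}

Write $R=\CC[x_0,\ldots,x_n]$ and let $\fm$ be its irrelevant ideal. The \emph{regularity} of a graded quotient $R/I$ is
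$$\reg R/I=\max\{p+k\mid H^p_{\fm}(R/I)_k\ne0\}.$$
We take a nonzero ideal $I$, not necessarily saturated, generated by forms of degrees $d_1\ge\cdots\ge d_t\ge1$. We set $d_i=1$ for $i>t$ and
$$\sigma_k=\sum_{i=1}^k(d_i-1).$$
The scheme $X=\Proj R/I$ has codimension $r$ and dimension $m=n-r\geq0$. The problem is to bound $\reg R/I$ by the $d_i$ when $X$ has mild singularities. Our upper bounds carry over to any field of characteristic zero by the Lefschetz principle.

For the saturation, the inequality $\reg R/I^{\rm sat}\le\sigma_r$ is due to Bertram, Ein and Lazarsfeld \cite{BEL} for smooth $X$. It was extended by Chardin and Ulrich \cite{CU} and by de Fernex and Ein \cite{dFE}. For $I$ itself, Chardin and Ulrich treated local complete intersections with isolated irrational singularities, and Niu \cite{Niu} treated log canonical ones. With $m\ge1$ they obtain
\begin{equation}\label{eq:niu}
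\reg R/I\le\frac{(m+2)!}{2}\,\sigma_r .
\end{equation}
Fall \cite{Fall} lowered the coefficient to $(m+1)!$ for isolated singularities. For general schemes he gave a bound doubly exponential in $\dim\Sing X$. When $X$ is smooth, Ein, H\`a and Lazarsfeld \cite{EHL} proved that Macaulay's bound for $\fm$-primary ideals,
\begin{equation}\label{eq:mac}
\reg R/I\le\sigma_{n+1},
\end{equation}
remains true. It is natural to hope that \eqref{eq:mac} is also the right form of \eqref{eq:niu}. We show that it is not, and we find the missing term.

A local complete intersection of pure codimension $r$ has log canonical threshold $\lct(\PP^n,X)\le r$. If it is normal, equality holds exactly when it is log canonical \cite{EM}. So the log canonical case of the next theorem is $\alpha=1$. A scheme with only hypersurface singularities, reduced or not, satisfies the hypothesis for some $\alpha>0$.

\begin{theorem}\label{thm:A}
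Let $X$ be a local complete intersection of pure codimension $r$, and let $\delta=\dim\Sing X$, with $\dim\emptyset=-1$. Let $0<\alpha\le1$, and assume that $\lct_x(\PP^n,X)\ge r-1+\alpha$ at all but finitely many closed points $x\in X$. Then
$$\reg R/I\le\max\Big\{\sigma_{n+1},\ \frac{\delta}{\alpha}\,\sigma_r+d_{r+1}-m-1\Big\}.$$
\end{theorem}

Theorem \ref{thm:main} is slightly sharper, and it covers powers of $I$ and schemes that are not equidimensional. It contains \eqref{eq:niu}; see Remark \ref{rem:niu}. For $\alpha=1$ we obtain \eqref{eq:mac} whenever $\delta\le1$. For $\alpha=1$ and generators of degree at most $d$ we obtain
\begin{equation}\label{eq:equal}
\reg R/I\le(\max\{n,\delta r\}+1)(d-1).
\end{equation}

The first term in Theorem \ref{thm:A} is optimal up to a constant independent of $d$, in every codimension. Indeed, for $d\ge3$ the ideal $I=(x_1,\ldots,x_r)(x_0^{d-1},\ldots,x_n^{d-1})$ defines a linear space, and $(x_0\cdots x_n)^{d-2}\in I^{\rm sat}\setminus I$. The coefficient of the second term is optimal too, for all $\delta\geq1$ and all $\alpha$.

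\begin{theorem}\label{thm:B}
Fix $\delta\ge1$, $0<\alpha\le1$ and $\varepsilon>0$. There are $n$ and $r$ with $n+1<(1+\varepsilon)r$ such that, for all large $d$, some ideal $I$ generated by forms of degree $d$ has the following properties. The scheme $X$ is a normal local complete intersection variety of codimension $r$, with $\dim\Sing X=\delta$ and $\lct(\PP^n,X)\ge r-1+\alpha$. It is terminal if $\alpha=1$. Finally,
$$\reg R/I\ge\Big(\frac{\delta}{\alpha}-\varepsilon\Big)\sigma_r .$$
\end{theorem}

Here $\sigma_{n+1}<(1+\varepsilon)\sigma_r$, so \eqref{eq:mac} fails for terminal varieties with any given $\delta\ge2$. Letting $\alpha\to0$ shows that the condition $\lct>r-1$ alone gives no bound of the form $C(\delta)\sigma_{n+1}$.

Since $\delta r\le n^2/4$, the bound \eqref{eq:equal} is $O(n^2d)$. In Theorem \ref{thm:B} we have no control on $n$ in terms of $\delta$. A second construction shows that the order $n^2d$ is attained, whereas smooth varieties only reach $nd$.

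\begin{theorem}\label{thm:C}
There is an absolute constant $\kappa>0$ such that, for every large $n$ and all $d\ge d_0(n)$, some ideal $I$ generated by forms of degree $d$ defines a terminal local complete intersection variety and satisfies $\reg R/I\ge\kappa n^2d$.
\end{theorem}

As in \cite{EHL}, the upper bound is reduced on the blow-up of $X$ to a vanishing statement for symmetric powers of the normal bundle. In cohomological degrees above $\delta$, a theorem of Bhatt, Blickle, Lyubeznik, Singh and Zhang \cite{BBLSZ} supplies it. The remaining degrees need a new argument. Section 2 proves a vanishing theorem of the type of Le Potier and Sommese (see \cite[\S7.3]{Laz}) that keeps track of the individual $d_i$. Its inductive step uses a degeneracy locus, an analogue of the intersection with a generic link in \cite{CU,Niu}. Section 3 transfers this theorem to $X$ through multiplier ideals. Section 4 proves the bound, and Section 5 constructs the examples.

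Two questions are left open. Niu conjectured the bound $(m+1)!\,\sigma_r$ when $X$ is a log canonical local complete intersection outside a finite set. For $m\ge2$ our result implies this provided the exceptional points are still local complete intersection points, but we do not treat other exceptional points. We also do not determine the best constant in Theorem \ref{thm:C}.

\section{A Vanishing Theorem on Smooth Varieties}

We write line bundles and $\QQ$-divisor classes additively when convenient, and we often omit pull-backs and restrictions. The bundle $\PP(V)$ parametrizes rank one quotients of $V$, and $\Gr_a(V)$ parametrizes $a$-dimensional subspaces.

In this section $S$ is a smooth projective variety and $H$ is a globally generated line bundle. We are given a surjection
$$E=\bigoplus_{i=1}^t\cO_S(-d_iH)\longrightarrow G$$
onto a vector bundle of rank $r\ge1$. Let $E_a$ be the sum of the first $a$ summands of $E$, and put
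\begin{equation}\label{eq:Lambda}
\Lambda=\det G+(d_1+\cdots+d_{r-1})H,\qquad\Gamma=G^\vee\otimes\Lambda .
\end{equation}
Because $\det G$ is a quotient of $\bigwedge^rE$, the class $\Lambda+d_aH$ is nef for $a\le r$.

Let $\Theta$ be the affine space of automorphisms of $E$ given by lower unitriangular matrices. The entry in position $(i,a)$, $i>a$, is a section of the globally generated bundle $(d_a-d_i)H$. Each $\theta\in\Theta$ gives a subbundle $\theta E_a\cong E_a$, hence a section of $\Gr_a(E)\to S$.

\begin{lemma}\label{lem:general}
Let $T$ be a smooth variety with a morphism to $\Gr_a(E)$, and let $(T,\Delta_T)$ be klt. Let $T_\theta\subset T$ be the preimage of the section $\theta E_a$. For general $\theta$, the scheme $T_\theta$ is empty or smooth of pure codimension $a(t-a)$, and $(T_\theta,\Delta_T|_{T_\theta})$ is klt.
\end{lemma}

\begin{proof}
At each point of $S$, evaluation maps $\Theta$ onto the unitriangular group, which acts transitively on the big cell of the Grassmannian. So $S\times\Theta\to\Gr_a(E)$ is smooth. Hence $T\times_{\Gr_a(E)}(S\times\Theta)$ is smooth over $T$, and the pulled-back pair is klt. Its fibers over $\Theta$ are the $T_\theta$. Apply generic smoothness to this pair and to a log resolution of it.
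\end{proof}

\begin{lemma}\label{lem:sommese}
Let $(S,\Delta)$ be klt and let $L$ be a line bundle with $L-K_S-\Delta$ ample. Then $H^i(S,L\otimes\Gamma^{\otimes j})=0$ for $i>j\ge0$.
\end{lemma}

\begin{proof}
We use induction on $j$, for all such data at once. The case $j=0$ is Kawamata--Viehweg vanishing.

Let $T\to\Gr_r(E)$ parametrize an $r$-dimensional subspace together with a line in it that maps to zero in $G$. Then $T$ is empty, or smooth over $S$ of relative dimension $r(t-r)-1$. Put $Z=T_\theta$ for general $\theta$. It is the zero scheme, in $p:\PP(E_r^\vee)\to S$, of the composition
$$\cO(-1)\to E_r\cong\theta E_r\to G.$$
By Lemma \ref{lem:general}, $Z$ is empty or smooth of codimension $r$ there, and $(Z,p^*\Delta)$ is klt. Adjunction gives $K_Z=p^*(K_S+\Lambda+d_rH)$.

The Koszul resolution of $\cO_Z(1)$ has terms $\bigwedge^aG^\vee\otimes\cO(1-a)$. Those with $2\le a\le r$ have zero derived direct image. We get an exact triangle
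$$G^\vee\longrightarrow E_r^\vee\longrightarrow Rp_*\cO_Z(1).$$
Tensor it with $L\otimes\Lambda\otimes\Gamma^{\otimes(j-1)}$, so that the first term becomes $L\otimes\Gamma^{\otimes j}$. The second is the sum of the bundles $(L+\Lambda+d_aH)\otimes\Gamma^{\otimes(j-1)}$ for $a\le r$, and its $H^i$ vanishes by induction. For the third, put $L'=p^*(L+\Lambda)+\cO(1)$ on $Z$. Then
$$L'-K_Z-p^*\Delta=p^*(L-K_S-\Delta)+(\cO(1)-d_rH).$$
This is ample, since $\cO(1)-d_rH$ is nef and $p$-ample. By induction $H^{i-1}(Z,L'\otimes\Gamma^{\otimes(j-1)})=0$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:frac}
Let $G\to\xi$ be a line bundle quotient, let $(S,\Delta)$ be klt, and let $0\le\lambda<1$ be rational. Suppose that $L$ is a line bundle such that
$$A=L-K_S-\Delta-\lambda(\Lambda-\xi)$$
is ample. Then $H^q(S,L\otimes\Gamma^{\otimes j})=0$ for $q\ge j+r$.
\end{proposition}

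\begin{proof}
Let $E'$ and $G'$ be the kernels of $E\to\xi$ and $G\to\xi$. For general $\theta$ and $0\le a\le r-1$, let $S_a$ be the locus where $\theta E_a\subset E'$. Lemma \ref{lem:general}, with $T=\Gr_a(E')$, shows that $S_a$ is empty or smooth of codimension $a$, and that $(S_a,\Delta)$ is klt. The divisor $S_a\subset S_{a-1}$ has class $\xi+d_aH$. This class is nef on $S_{a-1}$, where $\xi$ is a quotient of $E/\theta E_{a-1}\cong\bigoplus_{i\ge a}\cO(-d_iH)$.

Set $L_0=L$ and $L_a=L_{a-1}(S_a)|_{S_a}$. By adjunction, $L_a-K_{S_a}-\Delta=A+\lambda(\Lambda-\xi)$. On $S_{a-1}$ the class
$$L_{a-1}(S_a)-K_{S_{a-1}}-\Delta=A+\lambda(\Lambda+d_aH)+(1-\lambda)(\xi+d_aH)$$
is therefore ample. Apply Lemma \ref{lem:sommese} to the middle term of
$$0\to L_{a-1}\to L_{a-1}(S_a)\to L_a\to0.$$
We find that $H^{q-a}(S_a,L_a\otimes\Gamma^{\otimes j})$ surjects onto $H^{q-a+1}(S_{a-1},L_{a-1}\otimes\Gamma^{\otimes j})$. It remains to prove that $H^{q-r+1}(S_{r-1},L_{r-1}\otimes\Gamma^{\otimes j})=0$.

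On $\Gr_{r-1}(E')$ the tautological subbundle maps to $G'$, which has the same rank. Let $B$ be the divisor of the determinant. Locally in the smooth topology, $B$ is a generic determinantal hypersurface in the fiber direction, so its log canonical threshold is $1$ (or $B=0$). Thus $(\Gr_{r-1}(E'),\Delta+\lambda B)$ is locally a product of klt pairs, and is klt. By Lemma \ref{lem:general}, so is $(S_{r-1},\Delta+\lambda B)$. On $S_{r-1}$ we have $B\sim\det G'-\det E_{r-1}=\Lambda-\xi$. Hence $L_{r-1}-K_{S_{r-1}}-\Delta-\lambda B=A$, and Lemma \ref{lem:sommese} applies because $q-r+1>j$.
\end{proof}

\section{Log Canonical Thresholds and the Normal Bundle}

In this section $X\subset\PP^n$ is a connected local complete intersection of codimension $r$ and dimension $m\ge1$, with normal bundle $N$. We assume that $G=N^\vee$ is a quotient of $\bigoplus\cO_X(-d_i)$. With $H=\cO_X(1)$, we define $\Lambda$ and $\Gamma$ by \eqref{eq:Lambda}. Since $\det N=\omega_X(n+1)$,
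\begin{equation}\label{eq:adj}
\omega_X+(m+1)H=(\sigma_r-d_r)H-\Lambda,\qquad N=\Gamma\otimes\Lambda^{-1}.
\end{equation}

Let $\mu:\wP\to\PP^n$ be the blow-up of $X$. Its exceptional divisor is $p:\wX=\PP(G)\to X$, with tautological quotient $\xi=\cO(-\wX)|_{\wX}$. The variety $\wP$ is Gorenstein, with $\omega_{\wP}=\mu^*\omega_{\PP^n}((r-1)\wX)$.

\begin{proposition}\label{prop:X}
Let $0<\alpha\le1$, and suppose that $\lct_x(\PP^n,X)\ge r-1+\alpha$ outside a finite set $\Sigma$. Let $A$ be a line bundle on $X$ such that $A$ and $A-(1-\alpha)\Lambda$ are ample. Then $H^i(X,\omega_X\otimes A\otimes\Gamma^{\otimes j})=0$ for $i>j\ge0$.
\end{proposition}

\begin{proof}
Put $V=A\otimes\Gamma^{\otimes j}$. As $Rp_*\omega_{\wX}=\omega_X[1-r]$, we must show that $H^q(\wX,\omega_{\wX}\otimes V)=0$ for $q\ge j+r$.

Take a projective log resolution $Y\to\PP^n$ of $\cI_X$ that is an isomorphism outside $X$. It factors through $g:Y\to\wP$. Let $F=g^*\wX$. Choose a rational $c_0\in(0,\alpha)$ with $A-(1-c_0)\Lambda$ ample. Choose an effective $\QQ$-divisor $F_0$, supported on $F$, with $-F_0$ ample over $\PP^n$, and put $F'=F+F_0$. Taking the coefficients of $F_0$ small and general, we arrange the following.
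\begin{enumerate}
\item $\lfloor F'\rfloor=F$ and $\lfloor c_0F'\rfloor=\lfloor c_0F\rfloor$.
\item For $c\in[c_0,1]$, the class $A-(1-c)\Lambda-cF_0$ is ample on every component of $F$. (It suffices to check the two endpoints.)
\item For $c\in(c_0,1]$, at most one component of $F$ has an integral coefficient in $cF'$.
\end{enumerate}
Define
$$\cM_c=\cO_Y(K_Y+F-\lfloor cF'\rfloor),\qquad\cQ=\cM_{c_0}/\cM_1.$$
Here $\cM_1=\omega_Y$, so $\cQ$ is a sheaf on the scheme $F$. We have
\begin{equation}\label{eq:Mc}
\cM_c\sim_{\QQ}K_Y+\{cF'\}+(1-c)F-cF_0.
\end{equation}
Relative Kawamata--Viehweg vanishing gives $R^ag_*\cM_c=0$ for $a>0$. Hence $Rg_*\cQ=g_*\cM_{c_0}/g_*\omega_Y$.

Over $\PP^n\setminus\Sigma$, the bound on the threshold gives $K_{Y/\PP^n}-(r-1)F\ge\lfloor c_0F\rfloor\ge0$. So $g^*\omega_{\wP}(\wX)\subset\cM_{c_0}$ and $g^*\omega_{\wP}\subset\omega_Y$ there. The inclusions given by the trace,
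$$g_*\cM_{c_0}\subset\omega_{\wP}(\wX),\qquad g_*\omega_Y\subset\omega_{\wP},$$
are consequently equalities over $\PP^n\setminus\Sigma$. They induce a map $g_*\cQ\to\omega_{\wX}$ whose kernel and cokernel are supported on $p^{-1}(\Sigma)$. This set has dimension at most $r-1$. Therefore $H^q(F,\cQ\otimes V)$ surjects onto $H^q(\wX,\omega_{\wX}\otimes V)$ for $q\ge r$.

The sheaves $\cM_c$ filter $\cQ$. By (3), each quotient is a line bundle $\cM_c(D)|_D$ on a single smooth component $D$ of $F$, for some rational $c\in(c_0,1]$, and $D$ does not occur in $\{cF'\}$. Put $\Delta=\{cF'\}|_D$ and $L=\cM_c(D)|_D\otimes A$. The pair $(D,\Delta)$ is klt. By \eqref{eq:Mc} and $F|_D=-\xi$,
$$L-K_D-\Delta-(1-c)(\Lambda-\xi)=A-(1-c)\Lambda-cF_0,$$
which is ample by (2). Proposition \ref{prop:frac}, with $\lambda=1-c$, gives $H^q(D,L\otimes\Gamma^{\otimes j})=0$ for $q\ge j+r$. Thus $H^q(F,\cQ\otimes V)=0$.
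\end{proof}

The case $j=0$ bounds $\Lambda$ from above, and we feed that bound back into the proposition.

\begin{corollary}\label{cor:low}
Under the same hypothesis on $X$, put $\beta=\max\{\sigma_r-d_r,0\}/\alpha$. Then
$$H^i(X,\omega_X\otimes\Sym^jN\otimes\cO_X(l))=0\qquad\text{for } i>j\text{ and } l>(j+1-\alpha)\beta.$$
\end{corollary}

\begin{proof}
Let $\beta_0$ be the least nonnegative real number with $\beta_0H-\Lambda$ nef. By Proposition \ref{prop:X}, $\omega_X(l)$ has no higher cohomology for $l>(1-\alpha)\beta_0$. So $\omega_X(\lfloor(1-\alpha)\beta_0\rfloor+m+1)$ is $0$-regular, and hence globally generated. By \eqref{eq:adj}, the class $((1-\alpha)\beta_0+\sigma_r-d_r)H-\Lambda$ is nef. If $\beta_0>0$, minimality gives $\alpha\beta_0\le\sigma_r-d_r$. In all cases $\beta_0\le\beta$.

Now $A=lH-j\Lambda$ satisfies the hypotheses of Proposition \ref{prop:X}, and $\Sym^jN\otimes\cO_X(l)$ is a direct summand of $A\otimes\Gamma^{\otimes j}$.
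\end{proof}

In high cohomological degrees no large twist is needed, and no condition on the threshold.

\begin{lemma}\label{lem:high}
If $i>\max\{\dim\Sing X,0\}$, $j\ge0$ and $l\ge1$, then
$$H^i(X,\omega_X\otimes\Sym^jN\otimes\cO_X(l))=0.$$
\end{lemma}

\begin{proof}
We may assume $i\le m$, so $X$ is reduced. The dual group is $H^{m-i}(X,(\Sym^jG)(-l))$. If $i=m$, it vanishes because $G$ embeds in $\Omega_{\PP^n}|_X\subset\cO_X(-1)^{n+1}$, so that $\Sym^jG$ embeds in a sum of copies of $\cO_X(-j)$.

If $i<m$, then $X$ is normal and connected, hence a variety. By \cite[Theorem 1.4]{BBLSZ}, we have $H^a((\cO_{\PP^n}/\cI_X^u)(-l))=0$ for all $u,l\ge1$ and all $a<\min\{m,m-\dim\Sing X\}$. Apply this to
$$0\to\Sym^jG\to\cO_{\PP^n}/\cI_X^{j+1}\to\cO_{\PP^n}/\cI_X^j\to0.\qedhere$$
\end{proof}

\section{Bounds for the Regularity of an Ideal and Its Powers}

We return to the ideal $I$ and prove the precise form of Theorem \ref{thm:A}.

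\begin{theorem}\label{thm:main}
Assume that $X=\Proj R/I$ is a local complete intersection. Let $B\ge\sigma_{n+1}$ be an integer. Suppose that each connected component $X'$ with $\delta=\dim\Sing X'\ge1$ satisfies the following, where $r$ and $m$ denote the codimension and dimension of $X'$. For some $\alpha\in(0,1]$ we have $\lct_x(\PP^n,X')\ge r-1+\alpha$ outside a finite set, and
\begin{equation}\label{eq:B}
B\ge\Big\lfloor\sigma_{r+\delta}+\Big(\frac{\delta}{\alpha}-1\Big)(\sigma_r-d_r)+\delta-m-1\Big\rfloor .
\end{equation}
Then $\reg R/I^\nu\le(\nu-1)d_1+B$ for all $\nu\ge1$.
\end{theorem}

\begin{proof}
Let $\mu:\wP\to\PP^n$ be the blow-up of all of $X$, with exceptional divisor $\wX$. Since $X$ is a local complete intersection, $R\mu_*\cO(-\nu\wX)=\cI_X^\nu$ for $\nu\ge0$. We first claim that
\begin{equation}\label{eq:claim}
H^q(\wP,\cO(u\wX)(l))=0\quad\text{if } q\ge1,\ \ 0\le u\le q,\ \ l\ge B-\sigma_{q+1}-q .
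\end{equation}
We may assume $q\le n$. The group $H^q(\wP,\cO(l))=H^q(\PP^n,\cO(l))$ vanishes, because $l\ge-n$ when $q=n$. So it suffices to treat $\cO(c\wX)(l)|_{\wX}$ for $1\le c\le u$, over one component $X'$ at a time.

For $c<r$ this sheaf has no cohomology. For $c\ge r$ its $H^q$ is
$$H^i(X',\omega_{X'}\otimes\Sym^jN\otimes\cO(l')),\qquad i=q-r+1,\quad j=c-r,\quad l'=l+n+1.$$
Here $i>j$, and we may assume $i\le m$. The hypothesis on $l$ reads
$$l'\ge B-\sigma_{r+i}+m+2-i,$$
and in particular $l'\ge2$. If $i>\delta$, Lemma \ref{lem:high} applies. If $i\le\delta$ and $\sigma_r\le d_r$, Corollary \ref{cor:low} applies with $\beta=0$. If $i\le\delta$ and $\sigma_r>d_r$, then \eqref{eq:B} gives
$$l'\ge(B+1)-\sigma_{r+\delta}-\delta+m+1>\Big(\frac\delta\alpha-1\Big)(\sigma_r-d_r)\ge(j+1-\alpha)\beta,$$
and Corollary \ref{cor:low} applies again. This proves \eqref{eq:claim}.

The generators of $I$ give a surjection $E=\bigoplus\cO_{\wP}(-d_i)\to\cO(-\wX)$. The Buchsbaum--Eisenbud complex of this surjection (\cite{BE}, \cite[\S2.1]{EHL}) is an exact sequence
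$$\cdots\to C_2\to C_1\to C_0=\Sym^\nu E\to\cO(-\nu\wX)\to0,$$
in which $C_u$ is a direct summand of $\Sym^{\nu-1}E\otimes\bigwedge^{u+1}E\otimes\cO(u\wX)$. For $\nu=1$ it is the Koszul complex.

Let $p\ge0$ and $k\ge(\nu-1)d_1+B+1-p$. Then $C_u(k)$ is a summand of a sum of line bundles $\cO(u\wX)(l)$ with $l\ge B-\sigma_{u+1}-(p+u)$. By \eqref{eq:claim}, $H^{p+u}(\wP,C_u(k))=0$ whenever $p+u\ge1$. For $p=0$ it follows that $H^0(C_0(k))\to H^0(\cI_X^\nu(k))$ is onto, that is, $H^0_\fm(R/I^\nu)_k=0$. For $1\le p\le n$ it follows that $H^p(\cI_X^\nu(k))=0$, and this group contains $H^p_\fm(R/I^\nu)_k$.
\end{proof}

Since $\sigma_{r+\delta}+\delta\le\sigma_r+d_{r+1}+(\delta-1)d_r$, the right side of \eqref{eq:B} is at most $\frac\delta\alpha\sigma_r+d_{r+1}-m-1$. Theorem \ref{thm:A} follows.

\begin{remark}\label{rem:niu}
Let $X$ be any local complete intersection that is log canonical outside a finite set, of codimension $r$ and dimension $m$. For a component of codimension $r'$ and dimension $m'$, the right side of \eqref{eq:B} is at most $m'\sigma_{r'}$, because $\delta<m'$. If $r'>r$, this component misses one of dimension $m$, so $m'<r$. Hence in every case
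$$m'\sigma_{r'}\le m'\Big(1+\frac{m-m'}{r}\Big)\sigma_r\le m\sigma_r.$$
Also $\sigma_{n+1}\le\frac{n+1}{r}\sigma_r\le(m+2)\sigma_r$. So Theorem \ref{thm:main} implies \eqref{eq:niu} without any assumption of equidimensionality.
\end{remark}

\begin{remark}
Caviglia's ideal $I=(x^d,y^d,xz^{d-1}-yw^{d-1})$ has $\reg R/I=d^2-2$ \cite{Cav}. It defines a $d$-fold line on a surface that is smooth along the line, so $r=2$, $m=\delta=1$ and $\alpha=1/d$. For $d\ge3$, Theorem \ref{thm:main} gives exactly $d^2-2$.
\end{remark}

\section{Ideals of Large Regularity}

In our examples $X$ is a divisor in a smooth variety $W$, and $\cO_W(-X)$ is very positive on a linear space $L\subset X$. The same mechanism is at work in Caviglia's ideal. To keep the singularities mild, we take for $X$ a family of cones with vertices along $L$.

\begin{proposition}\label{prop:cone}
Let $V_0$ be a vector bundle of rank $c_0$ on $\PP^s$, $s\ge1$, with a linear presentation
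$$\textstyle\bigoplus\cO(-1)\to U_0\otimes\cO\to V_0\to0,\qquad\dim U_0=M_0.$$
Let $e\ge2$ and $b\ge1$ be integers such that
\begin{enumerate}
\item[(a)] $(\Sym^eV_0)(-b)$ is globally generated, and
\item[(b)] $\Sym^eU_0\to H^0(\Sym^eV_0)$ is surjective.
\end{enumerate}
Let $k$ be an integer with $c=kc_0\ge3$. Put $M=kM_0$, and let $n\ge M+c+4s+1$. Then for all large $d$ there is an ideal $I\subset R$, generated by forms of degree $d+1$, with
$$\reg R/I\ge(sb+s+1)d$$
and with the following properties. The scheme $X=\Proj R/I$ is a normal local complete intersection variety of dimension $s+c-1$. It has $\dim\Sing X=s$ and $\lct(\PP^n,X)=r-1+\min\{1,c/e\}$, and it is terminal if $e\le c-2$.
\end{proposition}

\begin{proof}
\emph{Step 1: the variety.} Put $V=V_0^{\oplus k}$ and $U=U_0^{\oplus k}$. Let $\gamma:\PP^s\to\PP^s$ raise each coordinate to the power $d$. Define
$$W=\PP(\cO\oplus\gamma^*V)\subset\PP^s\times\PP(\CC\oplus U),\qquad L=\PP(\cO)\subset W.$$
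Then $W$ is smooth and is cut out by forms of bidegree $(d,1)$, and $L=\PP^s\times\{\text{point}\}$. Take a general element
$$f\in\gamma^*H^0((\Sym^eV_0)(-b))^{\oplus k}\subset H^0((\Sym^e\gamma^*V)(-bd)).$$
By (a), these sections have no common zero on $\PP(\gamma^*V)$. So $f$ defines a smooth divisor $D\subset\PP(\gamma^*V)$. It is connected, since its fibers over $\PP^s$ are. Let $X\subset W$ be the divisor defined by $f$. Then
\begin{equation}\label{eq:neg}
\cO_W(-X)|_L\cong\cO_L(bd).
\end{equation}
By (b), each product $f\cdot\gamma^*h$ with $h\in H^0(\cO(b))$ lifts to $\Sym^eU$. Thus $X$ is cut out in $W$ by forms of bidegree $(0,e)$.

The blow-up of $W$ along $L$ is a $\PP^1$-bundle over $\PP(\gamma^*V)$. Its exceptional divisor $\Phi$ is a section and has discrepancy $c-1$. The total transform of $X$ is $e\Phi$ plus the preimage of $D$, which is smooth and transverse to $\Phi$. Hence $X$ is a variety with $\Sing X=L$. It is normal because $L$ has codimension $c-1\ge2$ in it, and $\lct(W,X)=\min\{1,c/e\}$. On the resulting resolution of $X$ the exceptional divisor has discrepancy $c-1-e$, so $X$ is terminal if $e\le c-2$.

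\emph{Step 2: the embedding.} The image $\Omega$ of $W$ in $\PP(\CC\oplus U)$ does not depend on $d$. The fixed variety $Q=\PP^s\times\Omega$ contains $W$. It has dimension at most $2s+c$, and its Zariski tangent spaces have dimension at most $s+M$. In the Segre embedding, its secant lines sweep out a set of dimension at most $4s+2c+1$. Its tangent spaces sweep out a set of dimension at most $3s+c+M$. Both numbers are at most $n$. A general linear projection or inclusion therefore embeds $Q$ in $\PP^n$ with $\cO_Q(1)=\cO(1,1)$.

Fix this embedding, in which $L$ is a linear subspace. Take $d\ge e$ so large that $\cI_Q(d)$ is globally generated and $H^1(\cI_Q(d))=0$. By Step 1, $\cI_W(d)$ and $\cI_X(d)$ are then globally generated. Since $W$ is smooth of codimension $r-1$, the variety $X$ is a local complete intersection and $\lct(\PP^n,X)=r-1+\lct(W,X)$.

\emph{Step 3: the ideal.} By \eqref{eq:neg} there is a surjection $\rho:\cI_X\to\cO_L(bd)$ with kernel $\cI'=\cI_W+\cI_L\cI_X$. The sheaf $\cI'(d+1)$ is globally generated. Choose $h_0,\ldots,h_s\in H^0(\cI_X(d+1))$ whose images $g_i=\rho(h_i)$ have no common zero on $L$. Let $I$ be generated by the $h_i$ and by $H^0(\cI'(d+1))$. Then $\Proj R/I=X$.

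Let $R_L$ be the coordinate ring of $L$. Then $\rho$ induces an $R$-linear map $I^{\rm sat}\to R_L(bd)$ sending $I$ into $(g_0,\ldots,g_s)$. The space $\rho(H^0(\cI_X(d)))$ contains a regular sequence of $s+1$ forms of degree at least $2$. Multiplying by linear forms, we see that $\rho(H^0(\cI_X(d+1)))$ has dimension at least $(s+1)^2>s+1$. So some $h\in I^{\rm sat}_{d+1}$ has nonzero image in $R_L/(g_0,\ldots,g_s)$.

This ring is Artinian Gorenstein with socle degree $(s+1)(bd+d)$. Hence some multiple of $h$ maps to a generator of the socle. That multiple lies in $I^{\rm sat}\setminus I$ and has degree $(s+1)(bd+d)-bd=(sb+s+1)d$.
\end{proof}

For Theorem \ref{thm:B} we obtain $V_0$ from a pure resolution.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $s=\delta$ and fix a large integer $w$. By \cite{EFW}, every sequence $0=a_0<a_1<\cdots<a_{s+1}$ is the degree sequence of a pure resolution of a graded module of finite length over $\CC[x_0,\ldots,x_s]$. Let $c_0$ and $M_0$ be its first two Betti numbers. The Herzog--K\"uhl equations give
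$$\frac{M_0}{c_0}=\prod_{j\ge2}\frac{a_j}{a_j-a_1}.$$
Take $a_1=w$, $a_2=w+1$, and the other $a_j$ so large that $w+1\le M_0/c_0<w+2$. Sheafifying and twisting gives a linear presentation of $V_0=\cO(w)^{c_0}$ with $M_0$ generators.

The map $\PP(V_0)\to\PP(U_0)$ is finite, since $V_0$ is ample. Its scheme-theoretic fibers are cut out in $\PP^s$ by linear forms, so each is empty or a reduced point. The map is therefore a closed embedding, and (b) holds for all large $e$. Condition (a) holds with $b=ew$.

Apply Proposition \ref{prop:cone} with $k$ large, $e=\lfloor kc_0/\alpha\rfloor-2$ and $n=kM_0+kc_0+4s+1$. The singularities are as required. We have $r=kM_0+3s+2$ and $\sigma_r=rd$, so $\reg R/I\ge s(b/r)\sigma_r$. As $k\to\infty$,
$$\frac br\to\frac{wc_0}{\alpha M_0}>\frac{w}{\alpha(w+2)},\qquad\frac{n+1}{r}\to1+\frac{c_0}{M_0}\le1+\frac1{w+1}.$$
Choosing $w$ large and then $k$ large completes the proof.
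\end{proof}

For Theorem \ref{thm:C} we need $c_0$, $M_0$, $e$ and $b$ all of order $s$. We use Steiner bundles, whose ampleness is studied in \cite{CHS}. What we need is a positivity estimate that is uniform in $s$. We get it from a random matrix, by the net argument that is standard in high-dimensional probability (see \cite[Chapter 4]{Ver}).

\begin{lemma}\label{lem:random}
There is an integer $a\geq1$ such that for every $s\ge1$ there is an exact sequence of vector bundles
$$0\to\cO(-1)^{7s}\to\cO^{8s}\to V_0\to0$$
on $\PP^s$ with $\xi$ ample and $a\xi-h$ nef on $\PP(V_0)$. Here $\xi=\cO_{\PP(V_0)}(1)$ and $h$ is the hyperplane class of $\PP^s$.
\end{lemma}

\begin{proof}
Let $\phi(x)=\sum_{i=0}^sx_i\phi_i$, where the $\phi_i$ are $7s\times8s$ matrices with independent standard complex Gaussian entries. Matrices of rank less than $7s$ have codimension $s+1$. So, almost surely, $\phi(x)$ has full rank for all $x\ne0$. Let $V_0$ be the cokernel of the transpose of $\phi$. Then
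$$\PP(V_0)=\{([x],[v])\in\PP^s\times\PP^{8s-1}\mid\phi(x)v=0\}.$$
We use the fact that, for $\eta\le1$, any subset of the unit ball of a real normed space of dimension $q$ contains an $\eta$-net with at most $(3/\eta)^q$ points.

For unit vectors $x,v,u$, the number $\langle\phi(x)v,u\rangle$ is a standard complex Gaussian. The supremum of its modulus is at most twice the maximum over $\frac16$-nets of the three spheres. These nets give at most $18^{34s}$ triples. So, with probability at least $1-18^{34s}\exp(-100s)>\frac12$,
\begin{equation}\label{eq:norm}
|\phi(x)v|\le20\sqrt s\,|x|\,|v|\qquad\text{for all }x,v.
\end{equation}

Next consider triples $(x,\tau,v)$ with $x,\tau$ orthonormal and $|v|=1$. They lie in a real space of dimension at most $24s$, which we norm by the maximum of the three lengths. For each triple, $(\phi(x)v,\phi(\tau)v)$ is a standard Gaussian vector in $\CC^{14s}$. The probability that its length is at most $80\eta\sqrt s$ is bounded by
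$$\frac{(6400\eta^2s)^{14s}}{(14s)!}\le(1300\eta^2)^{14s}.$$
The probability that this happens somewhere on an $\eta$-net is at most $(3^{24}1300^{14}\eta^4)^s$. This is less than $\frac12$ for a small absolute constant $\eta$.

Fix $\phi$ of full rank that avoids this event and satisfies \eqref{eq:norm}. Moving a triple by at most $\eta$ changes the vector $(\phi(x)v,\phi(\tau)v)$ by less than $60\eta\sqrt s$. So this vector has length at least $20\eta\sqrt s$ for every triple.

Let $([x],[v])\in\PP(V_0)$ with $|x|=|v|=1$. A tangent vector there is a pair $(\tau,y)$ with $\tau\perp x$, $y\perp v$ and $\phi(\tau)v+\phi(x)y=0$. Since $\phi(x)v=0$,
$$20\eta\sqrt s\,|\tau|\le|\phi(\tau)v|=|\phi(x)y|\le20\sqrt s\,|y|.$$
Thus on $\PP(V_0)$ the Fubini--Study form of $\PP^{8s-1}$ is positive, and it dominates $\eta^2$ times that of $\PP^s$. Any integer $a\ge\eta^{-2}$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
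Take $V_0$ from Lemma \ref{lem:random}, so that $c_0=s$ and $M_0=8s$. Put $b=s$ and $e=8as$.

The bundle $\Sym^eV_0$ has a Koszul resolution that begins with $\Sym^eU_0\otimes\cO$ and whose $i$-th term is a sum of copies of $\cO(-i)$. This gives (b).

We have $K_{\PP(V_0)}=-s\xi+(6s-1)h$. For $1\le i\le s$, the class
$$e\xi-(b+i)h-K_{\PP(V_0)}=(8a+1)s\,\xi-(7s+i-1)h$$
is ample by the lemma. By Kodaira vanishing, $(\Sym^eV_0)(-b)$ is $0$-regular. This gives (a).

Let $k=8a+2$, so that $c=ks\ge e+2$. For $n\ge9k+5$, take $s=\lfloor n/(9k+5)\rfloor$. Then $n\ge M+c+4s+1$. For all large $d$, Proposition \ref{prop:cone} yields an ideal generated in degree $d+1$ that defines a terminal local complete intersection, with
$$\reg R/I\ge s^2d\ge\frac{n^2(d+1)}{8(9k+5)^2}.$$
Since $k$ is an absolute constant, the theorem follows.
\end{proof}

\end{document}
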